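# A short proof of the specialization theorem for bivariant Hopf cyclic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaygun and Khalkhali showed that bivariant Hopf cyclic cohomology of module coalgebras specializes to Hopf cyclic cohomology in one variable and to its cyclic dual in the other. The substantial input is Connes' description of cyclic cohomology as an Ext group. We prove the specialization theorem, including this input, for every bialgebra over every field. The usual computation with the cyclic groups of all orders is replaced by one evaluation of Connes' operator $B$, on a vertex.

## 1. The theorem

### Cyclic cohomology

Let $k$ be a field. We use the standard description of Connes' category $\Lambda$ by periodic maps (see [CM, §1]). Its objects are $[n]$, $n\ge0$. A morphism $[q]\to[n]$ is a nondecreasing map $f:\mathbb Z\to\mathbb Z$ satisfying
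$$f(i+q+1)=f(i)+n+1,$$
where $f$ is identified with $f+n+1$. The cofaces $\partial_i$ and codegeneracies $\sigma_i$ are the periodic extensions of the usual ones, and $\tau(i)=i-1$.

A *cocyclic* module is a covariant functor from $\Lambda$ to vector spaces, and a *cyclic* module is a contravariant one. In either case $\underline k$ is the constant functor.

On a cyclic module $X$, write $d_i,s_i,t$ for the operators induced by $\partial_i,\sigma_i,\tau$. On $X_q$ put
$$\lambda=(-1)^qt,\qquad b=\sum_{i=0}^q(-1)^id_i,\qquad B=(1-\lambda)\,t s_q\,(1+\lambda+\dots+\lambda^q).$$
Then $b^2=B^2=bB+Bb=0$. We write $HH_*(X)$ for the homology of $(X,b)$. Cyclic homology $HC_*(X)$ is the homology of the complex
$$\operatorname{Tot}_mX=X_m\oplus X_{m-2}\oplus\cdots,$$
with differential
$$(x_m,x_{m-2},\dots)\longmapsto(bx_m+Bx_{m-2},\ bx_{m-2}+Bx_{m-4},\ \dots).$$
Reversing the arrows defines $HC^*(Y)$ for a cocyclic module $Y$. For a cyclic module $X$, one sets $HC^*(X)=HC^*(X^*)$, where $X^*$ is the degreewise linear dual.

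The *cyclic dual* of a cocyclic module $Y$ is $Y^\vee=Y\circ\gamma$, where $\gamma:\Lambda^{op}\to\Lambda$ is Connes' isomorphism of categories. We will not need a formula for $\gamma$.

### The Hopf data

Let $H$ be a bialgebra and $C$ a left $H$-module coalgebra. Let $M$ be a left $H$-module and left $H$-comodule which is *stable*: $m_{(-1)}m_{(0)}=m$. The spaces $T_n=C^{\otimes n+1}\otimes M$ carry the diagonal action of $H$ and the following operators:

- $\tau(c^0\otimes\dots\otimes c^n\otimes m)=c^1\otimes\dots\otimes c^n\otimes m_{(-1)}c^0\otimes m_{(0)}$.
- $\partial_i$ applies the coproduct to $c^i$ for $0\le i\le n$, and $\partial_{n+1}=\tau\partial_0$.
- $\sigma_i$ applies the counit to $c^{i+1}$ for $0\le i<n$. (This corrects an index slip in [KK, Definition 5.1].)

They satisfy the defining relations of $\Lambda$, except possibly $\tau^{n+1}=1$. A *quotient* of $T$ will mean a quotient by a graded subspace stable under $H$ and these operators.

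Let $\mathbb{PCM}$ be the largest quotient on which $H$ commutes with the operators. Let $Q$ be the largest quotient on which, in addition, $\tau^{n+1}=1$ in each degree $n$. Put
$$\mathcal Z(C,M)=k\otimes_H\mathbb{PCM},\qquad \mathcal C(C,M)=k\otimes_HQ.$$
The *Hopf cyclic cohomology* of $(C,H,M)$ is $HC^*(\mathcal Z(C,M))$ [K]. We check below that $\mathcal Z(C,M)$ is cocyclic. This definition extends those of [CM] and [HKRS]. The *bivariant* groups of [KK] are
$$HC^*_{\rm Hopf}(C,C';M,M')=\operatorname{Ext}^*_\Lambda\bigl(\mathcal C(C,M),\mathcal C(C',M')\bigr),$$
with Ext taken in cocyclic modules.

**Specialization Theorem** ([KK, Theorem 5.5]). *For all $k,H,C,M$ as above, there are natural isomorphisms*
$$HC^*_{\rm Hopf}(k,C;k,M)\cong HC^*(\mathcal Z(C,M)),$$
$$HC^*_{\rm Hopf}(C,k;M,k)\cong HC^*(\mathcal C(C,M)^\vee).$$

## 2. Earlier proofs, and what is new

The proof in [KK] identifies $\mathcal C$ with $\mathcal Z$, proves some duality lemmas, and quotes Connes' projective resolution of $\underline k$ [C]. The difficulty lies in the exactness of that resolution.

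The simplest earlier proof of exactness that I know is the one going back to Connes and given by Loday [L, Theorem 6.2.8]. Hoyois [Ho, §2] writes it out in full for the $(b,B)$-complex. It has five steps:

1. Pass to a second bicomplex, with columns $b$ and $-b'$, using comparison maps and a contraction of the odd columns.
2. Apply the unique factorization of morphisms of $\Lambda$ into rotations and simplicial maps.
3. Prove exactness of the signed periodic resolution for every cyclic group $\mathbb Z/(q+1)$.
4. Identify the homology of the rows, together with its induced differential, with the chain complex of a simplex.
5. Conclude from the acyclicity of the simplex and the collapse of the bicomplex.

**What is new is the proof of exactness in §3.** It omits steps 1–4. It uses the acyclicity of a simplex, long exact homology sequences, and the calculation
$$b\bigl((0,0)+(0,N)\bigr)=(N)-(0).$$
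It never uses the formula for $B$ in positive degrees. It also uses no normalization theorem, geometric realization or spectral sequence.

The geometry behind the argument is classical. Representable cyclic sets are homotopy circles [DHK], and $B$ models the circle action [G, J]. Cutting the covering object into intervals is close to the argument of Nikolaus and Scholze [NS, Theorem B.3]. None of these results is assumed here. The contribution is to reduce this picture to a few lines of algebra that prove the theorem. The deductions in §4 are formal, apart from one identity, (5), which also appears in [KK, Lemma 5.4] and is proved here.

Beyond the definitions in §1, we use only Yoneda's lemma, long exact homology sequences, and the computation of Ext by projective or injective resolutions.

## 3. The key lemma

**Lemma.** *Fix $n\ge0$, and let $X$ be the cyclic module $X_q=k[\Lambda([q],[n])]$. Then $HC_m(X)=0$ for $m>0$, and the sum of coefficients gives an isomorphism $HC_0(X)\cong k$.*

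*Proof.* Put $N=n+1$. Let $E_q$ be the vector space with basis the integer tuples
$$(x_0,\dots,x_q),\qquad x_0\le\dots\le x_q\le x_0+N.$$
Give $E$ the differential $b=\sum(-1)^id_i$, where $d_i$ deletes $x_i$. Let $\theta$ add $N$ to every entry.

Recording the values $f(0),\dots,f(q)$ identifies $\Lambda([q],[n])$ with the set of $\theta$-orbits of these tuples, compatibly with the $d_i$. All orbits are infinite, so we have an exact sequence of complexes
$$0\longrightarrow E\xrightarrow{\ \theta-1\ }E\longrightarrow (X,b)\longrightarrow0.\tag{1}$$

*Step 1: $E$ has the homology of a point.* For $u\le v$, let $E[u,v]$ be the complex spanned by the tuples with entries in $[u,v]$, augmented by the empty tuple in degree $-1$. We show that it is exact, by induction on $v-u$.

If $v-u\le N$, prepending $u$ to a tuple is a contraction. If $v-u>N$, then $u+1\le v-1$ and no tuple contains both $u$ and $v$. Hence
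$$0\to E[u+1,v-1]\to E[u,v-1]\oplus E[u+1,v]\to E[u,v]\to0$$
is exact, which gives the induction step.

Every chain lies in some $E[u,v]$. Thus the homology of $E$ is $k$, in degree zero, and all vertices represent the same generator.

*Step 2: $B$ sends a vertex to the generating loop.* By Step 1, $\theta-1$ is zero on the homology of $E$. The long exact sequence of (1) gives
$$HH_0(X)=k,\qquad \delta:HH_1(X)\xrightarrow{\ \cong\ }H_0(E)=k,\qquad HH_q(X)=0\quad(q\ge2),$$
where $\delta$ is the connecting map.

Since $t^2=1$ on $X_1$, we have $B=(1+t)s_0$ on $X_0$. In $X$ we have $s_0(0)=(0,0)$ and $t(0,0)=(-N,0)=(0,N)$. Thus $B$ sends the vertex $(0)$ to the image of $(0,0)+(0,N)\in E_1$. In $E$,
$$b\bigl((0,0)+(0,N)\bigr)=(N)-(0)=(\theta-1)(0).$$
So $\delta B$ sends the class of the vertex $(0)$ to the class of the vertex $(0)$. Therefore $B:HH_0(X)\to HH_1(X)$ is an isomorphism.

*Step 3: conclusion.* The complex $(X,b)$ is a subcomplex of $\operatorname{Tot}X$, and the quotient is $\operatorname{Tot}X$ shifted by two. The resulting long exact sequence gives $HC_0=HH_0=k$. Since $HH_q=0$ for $q\ge2$, it also gives injections $HC_m\hookrightarrow HC_{m-2}$ for $m\ge2$, and an exact sequence
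$$0\to HC_2\to HH_0\xrightarrow{\ B\ }HH_1\to HC_1\to0.$$
By Step 2, $HC_1=HC_2=0$. The injections then give $HC_m=0$ for all $m>0$. ∎

## 4. Proof of the theorem

**The two Ext groups.** Let $P_q$ be the cocyclic module $k[\Lambda([q],-)]$. Yoneda's lemma gives
$$\operatorname{Hom}_\Lambda(P_q,Y)=Y_q,\tag{2}$$
so $P_q$ is projective. The $P_q$ depend contravariantly on $[q]$, so we may form the complex of projective cocyclic modules $K=\operatorname{Tot}P$.

The value of $K$ at $[n]$ is the complex $\operatorname{Tot}X$ of the Lemma. Hence the sum of coefficients $K\to\underline k$ is a projective resolution. By (2), $\operatorname{Hom}_\Lambda(K,Y)$ is the complex defining $HC^*(Y)$. Therefore
$$\operatorname{Ext}^*_\Lambda(\underline k,Y)\cong HC^*(Y).\tag{3}$$

For any cyclic module $X$, we have
$$\operatorname{Hom}_{\Lambda^{op}}(X,P_q^*)=\operatorname{Hom}_\Lambda(P_q,X^*)=X_q^*.$$
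This is exact in $X$, so $P_q^*$ is injective. Thus $\underline k\to K^*$ is an injective resolution in cyclic modules, and $\operatorname{Hom}_{\Lambda^{op}}(X,K^*)$ is the complex defining $HC^*(X)$. The functor $Y\mapsto Y^\vee$ is an isomorphism of abelian categories taking $\underline k$ to $\underline k$. Therefore
$$\operatorname{Ext}^*_\Lambda(Y,\underline k)\cong\operatorname{Ext}^*_{\Lambda^{op}}(Y^\vee,\underline k)\cong HC^*(Y^\vee).\tag{4}$$
Both (3) and (4) are natural in $Y$.

**The Hopf modules.** An action through the counit $\varepsilon$ commutes with every linear map. So $\mathcal Z(C,M)$ is the largest quotient of $T$ on which $H$ acts through $\varepsilon$, and $\mathcal C(C,M)$ is obtained from it by imposing $\tau^{n+1}=1$.

This relation already holds in $\mathcal Z(C,M)$. Indeed, applying stability to the last tensor factor gives
$$\begin{aligned}
\tau^{n+1}(c^0\otimes\dots\otimes c^n\otimes m)
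&=m_{(-n-1)}c^0\otimes\dots\otimes m_{(-1)}c^n\otimes m_{(0)}\\
&=m_{(-n-2)}c^0\otimes\dots\otimes m_{(-2)}c^n\otimes m_{(-1)}m_{(0)}\\
&=m_{(-1)}\cdot(c^0\otimes\dots\otimes c^n\otimes m_{(0)}).
\end{aligned}\tag{5}$$
When $H$ acts through $\varepsilon$, the last expression is $c^0\otimes\dots\otimes c^n\otimes m$. Hence $\mathcal Z(C,M)$ is cocyclic and equals $\mathcal C(C,M)$.

For $C=M=k$, every $T_n$ is $k$, all the operators are identities, and $H$ acts through $\varepsilon$. Hence $\mathcal C(k,k)=\underline k$.

Taking $Y=\mathcal C(C,M)=\mathcal Z(C,M)$ in (3) and (4) proves both assertions. ∎

## 5. Remarks

**Only the degree-zero part of $B$ matters.** Let $B'$ be any degree-one operator, given in each degree by a linear combination of morphisms of $\Lambda$. Suppose that $B'^2=bB'+B'b=0$ and that $B'=B$ in degree zero. The proofs above apply unchanged, so the $(b,B')$-complex computes the same groups.

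**The other bicomplex.** Cyclic cohomology is also often defined by the bicomplex with columns $b$ and $-b'$. The two definitions agree in every characteristic, by cancelling the contractible $b'$-columns [L, §§2.1, 2.5]. A reader starting from that definition needs this standard comparison, which is step 1 of §2, but still none of steps 2–4.

**The Morita statement in [KK].** The arXiv version of [KK] contains a separate assertion, Theorem 6.14, on which the specialization theorem does not depend. It says that equivariantly Morita equivalent module algebras have isomorphic Hopf cyclic cohomology with coefficients in a stable $M$. We do not reprove it, because in that generality it is false.

Take $k=\mathbb C$ and $H=k[S_3]$, and let $g\in S_3$ be a transposition. Give $M=k$ the trivial action and the coaction $m\mapsto m\otimes g$. Then $M$ is stable. Let $V$ be the two-dimensional irreducible representation. The bimodules $V$ and $V^*$ give an equivariant Morita equivalence between $k$ and $A=\operatorname{End}V$, where $a\cdot h=h^{-1}ah$ for $h\in S_3$.

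In the notation of [KK, §4], $\mathcal C_\bullet(k,M)$ is the constant module, so $HC^0_{\rm Hopf}(k,M)=k$. An element of $HC^0_{\rm Hopf}(A,M)$ is a morphism $\mathcal C_\bullet(A,M)\to\underline k$. It is determined by its degree-zero part, an $S_3$-invariant functional $\varphi$ on $A$. Compatibility with the two faces in degree one says that
$$\varphi(aa')=\varphi\bigl((g^{-1}a'g)\,a\bigr)\qquad(a,a'\in A).$$
By Schur's lemma, $\varphi$ is a multiple of the trace. If $\varphi\neq0$, nondegeneracy of the trace pairing forces $g^{-1}a'g=a'$ for all $a'$. This is impossible, since $g$ has eigenvalues $1$ and $-1$ on $V$. Hence $HC^0_{\rm Hopf}(A,M)=0$.
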